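\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\EPR}{\mathrm{EPR}}
\newcommand{\Pauli}{\mathrm{Pauli}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Optimal recovery algorithms for the Hayden-Preskill problem\\ beyond Clifford dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message of dimension $d_A$ in the Hayden-Preskill problem can be recovered by Pauli feedback when the dynamics is Clifford, and by a Grover search of length $O(d_A)$ when it is scrambling.
We give a deterministic algorithm for arbitrary dynamics which contains both as limits, and we prove matching query lower bounds.
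The error of the algorithm is within a constant factor of that of the best decoder.
When accurate recovery is possible, it uses the dynamics $O(2^{\nu/2})$ times, where $\nu$ is the stabilizer nullity, however large the message is.
For random dynamics of nullity $\nu$ and $g$ surplus qubits of radiation, the query complexity is $\Theta(\min\{d_A,2^{\nu/2-g}\})$, so that each further qubit halves the cost.
For Haar random dynamics, fidelity $F$ requires $d_A\arcsin\sqrt F-13$ queries, which shows that the Yoshida-Kitaev decoder is optimal up to an additive constant.
The lower bounds follow from a creation operator built from derivatives on the unitary group.
\end{abstract}

\section{Introduction}

Hayden and Preskill showed that an old black hole returns a message almost immediately~\cite{HP}. An observer who holds the early radiation can reconstruct $n_A$ infalling qubits from slightly more than $n_A$ qubits of late radiation. The phenomenon is closely tied to scrambling and to the decay of out-of-time order correlators~\cite{Hosur}. The original argument shows that a decoder exists, and leaves open how much computation it needs.

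Explicit decoders are known at two extremes. For a scrambling unitary $U$, Yoshida and Kitaev gave a Grover search which applies $U^*$ and $U^T$ about $\frac{\pi}{2}d_A$ times, where $d_A=2^{n_A}$~\cite{YK}. Later work extended this approach to general channels by singular value transformation~\cite{UN,UNWT}. For a Clifford unitary, Yoshida showed that the search can be replaced by Bell measurements and Pauli feedback, so that messages of any size are recovered in polynomial time~\cite{Y}.

Less is known between the extremes. For random Clifford circuits doped with $t$ non-Clifford gates, Leone, Oliviero, Lloyd and Hamma constructed Clifford decoders with fidelity at least $1/(1+2^{t-2g})$~\cite{LOLH}. Here $g$ is the number of late radiation qubits in excess of $n_A$. This guarantee decays exponentially once $t>2g$. The stabilizers that survive doping have also been used to distill entanglement~\cite{GOL}. Recently Bozanic, Higginbotham, May and Waddell combined the Yoshida-Kitaev decoder with a circuit of size $O(n^2/\log n+\nu4^\nu)$ for any $n$-qubit unitary of stabilizer nullity $\nu$~\cite{BHMW}. They consider a one-qubit message, and for a longer message this route keeps the factor $d_A$.

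Query lower bounds have recently been proved for two neighbouring problems. Cochran and Mantri treat the recovery of one qubit without early radiation~\cite{CM}. Waddell and Xu treat the recovery of one bit from a python's lunch, with access to $U$ and $U^\dagger$~\cite{WX}. Neither explains the factor $d_A$, since in the Hayden-Preskill problem a one-qubit message costs only $O(1)$ queries to $U^*$ and $U^T$. Yoshida and Kitaev argued from a classical analogy that the cost should grow at least polynomially in $d_A$. We know of no proof of this, and of no earlier bound which relates the cost to the amount of radiation.

\subsection{Main results}

We extend the algorithm of~\cite{Y} to arbitrary unitary dynamics and show that the extension is optimal. A \emph{query} means one use of $U$, $U^\dagger$, $U^*$ or $U^T$.

The algorithm uses those Pauli operators on the late radiation which remain Pauli when evolved backward. They determine an integer $0\le k\le 2n_A$. Measurement and feedback reduce the search space from $d_A^2$ elements to $2^k$, and a coherent search does the rest. With fewer than $\frac\pi2 2^{k/2}+1$ queries and no postselection, the error is at most $36$ times that of the best decoder (theorem~\ref{thm:alg}). Whenever accurate recovery is possible we have $k\le\nu\le t$. A given circuit with $t$ non-Clifford rotations can therefore be decoded in time $2^{t/2}$ times a polynomial in its size, for every $n_A$ and with no randomness assumption.

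We then prove lower bounds, assuming that the remaining black hole is at least as large as the message. For Haar random $U$, a decoder with mean fidelity $F$ needs
\begin{align}
q\ \ge\ d_A\arcsin\sqrt F-13
\end{align}
queries (theorem~\ref{thm:haar}). With enough radiation this is attained up to an additive constant. For dynamics of nullity $\nu=2m$, given by a Haar random unitary on $m$ qubits between two known random Clifford operators, the query complexity for $g\le m$ is
\begin{align}
\Theta\big(\min\{d_A,\ 2^{\nu/2-g}\}\big)
\end{align}
(theorem~\ref{thm:tradeoff}). Thus the threshold $g=\nu/2$, where the guarantee for Clifford decoders ends, is the point at which the cost of \emph{every} decoder starts to grow exponentially. The same method removes the cutoff $2^{n/16}$ from the decoding lower bound of~\cite{CM}. All of these are query bounds, and they do not restrict a decoder that is handed a circuit for the random unitary.

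Section~\ref{sec:problem} fixes the setting, and section~\ref{sec:sector} defines and bounds $k$. The algorithm is in section~\ref{sec:alg}. Section~\ref{sec:lower} proves a general lower bound, which section~\ref{sec:optimal} applies. Open questions are collected in section~\ref{sec:outlook}, and one operator estimate is proved in the appendix.

\section{Hayden-Preskill problem}\label{sec:problem}

\subsection{Statement of the problem}

A register $X$ has $n_X$ qubits and dimension $d_X$. The $n$-qubit unitary $U$, of dimension $d=2^n$, maps the message $A$ and the old black hole $B$ to the remaining black hole $C$ and the late radiation $D$. We take $n_A,n_D\ge1$ and put $g=n_D-n_A$. With a reference $R$ and the early radiation $\ov B$, the state to be decoded is
\begin{align}
|\Psi\rangle=U_{AB}\,|\EPR\rangle_{RA}|\EPR\rangle_{B\ov B}.
\end{align}
The decoder acts on $E\equiv D\ov B$ and outputs a register $\ov R$. Its fidelity $F$ is the probability that $R\ov R$ is found in $|\EPR\rangle$. We write $1-\epsilon$ for the largest fidelity of any decoder, regardless of cost.

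\subsection{Decoupling}

Write the Schmidt decomposition as
\begin{align}
|\Psi\rangle=\frac{1}{\sqrt{d_Ad_C}}\sum_j y_j\,|u_j\rangle_{RC}|v_j\rangle_E .\label{eq:schmidt}
\end{align}
We pad the $y_j\ge 0$ with zeros to a list of length $d_Ad_C$, and denote averages over this list by $\langle\cdot\rangle$. Then $\langle y^2\rangle=1$. The failure of decoupling is measured by
\begin{align}
\Delta\equiv\langle(y-1)^2\rangle=2-2\langle y\rangle .
\end{align}

Let us compare $\Delta$ with $\epsilon$. Put $f(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1$, and let $\pi_X$ be the maximally mixed state. An optimal decoder, dilated to an isometry, produces a state with overlap $\sqrt{1-\epsilon}$ with some $|\EPR\rangle_{R\ov R}|\tau\rangle$. It does not touch $RC$, so $f(\rho_{RC},\pi_R\otimes\tau_C)\ge\sqrt{1-\epsilon}$. Tracing out $R$ and using $\rho_C=\pi_C$ gives $f(\pi_{RC},\pi_R\otimes\tau_C)=f(\pi_C,\tau_C)\ge\sqrt{1-\epsilon}$. Since $\arccos f$ is a metric, $\langle y\rangle=f(\rho_{RC},\pi_{RC})\ge1-2\epsilon$.

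We also need the standard average over random dynamics. Expanding $\rho_{RC}$ in Pauli operators gives
\begin{align}
\Delta\le\langle y^4\rangle-1=\sum_{P_A\ne\one}\ \sum_{Q_C\ne\one}\Big|\frac1d\Tr\big(Q_CUP_AU^\dagger\big)\Big|^2 .
\end{align}
If $U=U_0V$ with $V$ a uniformly random Clifford operator, then $VP_AV^\dagger$ is a uniformly random nontrivial Pauli operator up to sign, and each term has mean $1/(d^2-1)$. The sum has mean at most $d_A^2/d_D^2$. We record the two facts.

\begin{lemma}\label{lem:dec}
For every $U$ we have $\langle y\rangle\ge1-2\epsilon$ and $\Delta\le4\epsilon$. If $U=U_0V$ with $U_0$ fixed and $V$ a uniformly random Clifford operator, then $\Ex\,\Delta\le4^{-g}$. The same holds for Haar random $U$.
\end{lemma}

\section{Clifford sector}\label{sec:sector}

In this section we isolate the part of the dynamics that Pauli feedback can handle, and bound the size of what is left. Pauli groups are taken modulo phases, with Hermitian representatives.

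\subsection{Backward time-evolution map}

Call a subgroup $G\subseteq\Pauli_D$ a \emph{Clifford sector} of $U$ if every $Q\in G$ evolves backward into a Pauli operator,
\begin{align}
U^\dagger QU=\Omega_A(Q)\otimes\Omega_B(Q),
\end{align}
where any sign is absorbed in $\Omega_B$. The linear map $\Omega_A:G\to\Pauli_A$ is the backward map of~\cite{Y}, restricted to $G$. Define $\nu$ and $k$ by
\begin{align}
|G|=2^{2n_D-\nu},\qquad 2^k=\text{number of $P\in\Pauli_A$ which commute with all of $\Omega_A(G)$}.
\end{align}
The image $\Omega_A(G)$ then has $h\equiv2n_A-k$ independent generators.

The trivial group is always a Clifford sector, and it has $k=2n_A$. For Clifford $U$ we may take $G=\Pauli_D$. Then $2^k$ counts the $P$ for which $UPU^\dagger$ is trivial on $D$, which is the number $\mathcal N_{I_D}$ of~\cite{Y}. For the largest sector of a general $U$, the number $\nu$ is at most the unitary stabilizer nullity~\cite{JW}, that is, the codimension of the group of all Pauli operators which $U$ maps to Pauli operators.

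A sector is easily read off from a circuit. A circuit of Clifford gates and $t$ Pauli rotations, such as $T$ gates, can be rewritten in polynomial time as $U=V_0e^{i\theta_1P_1}\cdots e^{i\theta_tP_t}$ with $V_0$ Clifford. Those $Q$ for which $V_0^\dagger QV_0$ commutes with every $P_j$ form a sector with $\nu\le t$, and Gaussian elimination finds it.

\subsection{Size of the search space}

Let $H$ be the kernel of $\Omega_A$, so that $|H|=2^{2g+k-\nu}$. For each $Q\in H$, the Pauli operator $Q\otimes\Omega_B(Q)^*$ on $D\ov B$ stabilizes $|\Psi\rangle$. Hence
\begin{align}
\operatorname{rank}\rho_E\le\frac{d_Bd_D}{|H|}=2^{\nu-k}d_Ad_C .
\end{align}
At most a fraction $2^{\nu-k}$ of the $y_j$ are therefore nonzero, and Cauchy-Schwarz gives $\langle y\rangle^2\le2^{\nu-k}$. If $\epsilon\le1/8$, lemma~\ref{lem:dec} gives $\langle y\rangle^2\ge9/16$, which forces the integer $k-\nu$ to be at most zero.

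For random dynamics more is true. Let $U=U_0V$ as in lemma~\ref{lem:dec}. A sector $G$ of $U_0$ is also a sector of $U$. A nontrivial $P\in\Pauli_A$ commutes with $\Omega_A(G)$ exactly when $VPV^\dagger$ commutes with $U_0^\dagger GU_0$. This has probability $(d^2/|G|-1)/(d^2-1)\le1/|G|$. Summing over $P$ gives the second half of the next lemma.

\begin{lemma}\label{lem:k}
If $\epsilon\le1/8$, then $k\le\nu$. If $U=U_0V$ with $V$ a uniformly random Clifford operator and $G$ a sector of $U_0$, then $\Ex\,2^k\le1+2^{\nu-2g}$.
\end{lemma}

\section{Recovery algorithm}\label{sec:alg}

The algorithm has two stages. The first adapts the measurement and feedback of~\cite{Y} to a sector $G$, and the second is a search as in~\cite{YK}. They can be combined because the first stage is a Clifford \emph{isometry}, so that one can reflect about its image.

\subsection{Feedback operation}

Choose $Q_1,\dots,Q_h\in G$ such that the $P_i=\Omega_A(Q_i)$ are independent. The decoder prepares $|\EPR\rangle_{\ov A\,\ov R}$ and measures the Pauli operators
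\begin{align}
M_i=(Q_i)_D\otimes(U^\dagger Q_iU)^*_{\ov A\,\ov B}.
\end{align}
These commute, because the two tensor factors obey the same commutation relations. Let $\Pi_{\mathbf s}$ be the projector for the outcome $M_i=(-1)^{s_i}$. Choose Pauli operators $\Lambda_i$ on $\ov A$ such that $\Lambda_i$ anticommutes with $P_j^*$ exactly when $i=j$, and put $\Lambda_{\mathbf s}=\prod_i\Lambda_i^{s_i}$. The feedback is $\Lambda_{\mathbf s}\otimes\Lambda_{\mathbf s}^*$ on $\ov A\,\ov R$. It fixes $|\EPR\rangle$, so
\begin{align}
(\Lambda_{\mathbf s}\otimes\Lambda_{\mathbf s}^*)\,\Pi_{\mathbf s}\,|\EPR\rangle_{\ov A\,\ov R}=\Pi_{\mathbf 0}\,|\EPR\rangle_{\ov A\,\ov R}
\end{align}
as operators on $E$. All $2^h$ outcomes have the same Kraus operator. It follows that
\begin{align}
J\equiv2^{h/2}\,\Pi_{\mathbf 0}\,|\EPR\rangle_{\ov A\,\ov R}
\end{align}
is an isometry. If the outcome is stored in $h$ qubits and the feedback is controlled on them, these qubits end in $|+\rangle^{\otimes h}$ for every input. So $J$ is implemented by a Clifford circuit of $O(nn_A)$ gates with $O(n_A)$ fresh ancillas.

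On $|\Psi\rangle|\EPR\rangle_{\ov A\,\ov R}$, the operator $M_i$ acts as $P_i^*\otimes P_i$ on $R\ov R$. Thus $\Pi_{\mathbf 0}$ acts as a projector on $R\ov R$ whose range contains $|\EPR\rangle$. Since $R\ov R$ is maximally mixed beforehand, the fidelity after $J$ is $2^h/d_A^2$.

\begin{lemma}\label{lem:feedback}
For every $U$, the Clifford isometry $J$ alone achieves $F=2^{-k}$.
\end{lemma}

For Clifford $U$ this is the fidelity found in~\cite{Y}. With lemma~\ref{lem:k} and Jensen's inequality, it gives a mean fidelity of the same form as in~\cite{LOLH}. What remains is to raise $2^{-k}$ to nearly one.

\subsection{Grover search}

Apply $U^*$ to $\ov A\,\ov B$, and call its outputs $\ov C\,\ov D$. This turns $M_i$ into $Q_i\otimes Q_i^*$ on $D\ov D$, which fixes $|\EPR\rangle_{D\ov D}$. Hence $\Pi_{\mathbf 0}$ drops out of the following operator from $E$ to $\ov R\,\ov C$:
\begin{align}
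\langle\EPR|_{D\ov D}\,U^*J=2^{h/2}\langle\EPR|_{D\ov D}\,U^*\,|\EPR\rangle_{\ov A\,\ov R}=2^{-k/2}\sum_jy_j\,|u_j^*\rangle\langle v_j| .\label{eq:block}
\end{align}
For the second equality, note that the matrix elements of the middle expression are those of $U^*$ times $2^{h/2}(d_Ad_D)^{-1/2}$, while the amplitudes of $|\Psi\rangle$ are those of $U$ times $d^{-1/2}$. The feedback has thus raised every singular value in the Yoshida-Kitaev decoder by the factor $d_A2^{-k/2}$.

Let $p$ be the smallest positive odd integer with $s\equiv\sin\frac{\pi}{2p}\le2^{-k/2}$, so that $p<\frac\pi22^{k/2}+2$. As in exact amplitude amplification~\cite{BHMT}, append a qubit $|\gamma\rangle=\gamma|0\rangle+\sqrt{1-\gamma^2}|1\rangle$ with $\gamma=2^{k/2}s$, and define
\begin{align}
Z=U^*J\otimes|\gamma\rangle,\qquad \mathsf P=|\EPR\rangle\langle\EPR|_{D\ov D}\otimes|0\rangle\langle0| .
\end{align}
The algorithm is the following.
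\begin{enumerate}
\item From $G$, compute $M_i$ and $\Lambda_i$, and compile the Clifford circuit for $J$.
\item Apply $Z$.
\item Apply $(2ZZ^\dagger-\one)(\one-2\mathsf P)$ a total of $(p-1)/2$ times, and output $\ov R$.
\end{enumerate}
The reflection $2ZZ^\dagger-\one$ is performed by undoing the circuit for $Z$, reflecting about the initial state of its ancillas, and redoing the circuit. This costs one use each of $U^T$ and $U^*$. The very last $U^*$ does not act on $\ov R$ and can be omitted, which leaves $q=p-1$ queries.

By Eq.~\eqref{eq:block}, $|v_j\rangle$ is an eigenvector of $Z^\dagger\mathsf PZ$ with eigenvalue $s^2y_j^2\le1$. The span of $Z|v_j\rangle$ and $\mathsf PZ|v_j\rangle$ is therefore invariant under both reflections, and the iteration is the usual Grover rotation there. At the end, the part of $|v_j\rangle$ that lies in the range of $\mathsf P$ is $\phi(y_j)\,|u_j^*\rangle|\EPR\rangle_{D\ov D}|0\rangle$, where
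\begin{align}
\phi(y)=\sin\big(p\arcsin(sy)\big).
\end{align}
Taking the overlap with EPR pairs on $R\ov R$, $C\ov C$ and $D\ov D$, we obtain
\begin{align}
\sqrt F\ \ge\ \langle y\,\phi(y)\rangle .\label{eq:overlap}
\end{align}
Since $\phi(1)=1$, the recovery is exact under perfect decoupling.

\subsection{Imperfect decoupling}

For $k=0$ we have $q=0$, and $F=1$ by lemma~\ref{lem:feedback}. For $k\ge1$ we have $p\ge3$, and we claim that
\begin{align}
y\,\big(1-\phi(y)\big)\le4(y-1)^2\qquad\text{for }0\le y\le1/s .\label{eq:scalar}
\end{align}
If $y\ge2$, the left side is at most $2y\le4(y-1)^2$. If $y\le2$ and $p=3$, the claim follows from $1-\phi(y)=(y-1)^2(y+2)/2$. If $y\le2$ and $p\ge5$, put $\theta=\arcsin(sy)$ and $\theta_1=\pi/2p$. Then $\theta+\theta_1\le\arcsin(2\sin\frac\pi{10})+\frac\pi{10}<\frac\pi3$, so
\begin{align}
s|y-1|=2\cos\frac{\theta+\theta_1}2\,\Big|\sin\frac{\theta-\theta_1}2\Big|\ge\sqrt3\,\Big|\sin\frac{\theta-\theta_1}2\Big| .
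\end{align}
Using $|\sin px|\le p|\sin x|$ and $ps\le\pi/2$, we get $1-\phi(y)=2\sin^2\frac{p(\theta-\theta_1)}2\le\frac{\pi^2}6(y-1)^2$. This proves the claim, since $\pi^2/3<4$.

Eqs.~\eqref{eq:overlap} and~\eqref{eq:scalar} give $\sqrt F\ge\langle y\rangle-4\Delta=1-\frac92\Delta$. Together with lemmas~\ref{lem:dec} and~\ref{lem:k}, this establishes our first theorem.

\begin{theorem}\label{thm:alg}
Let $U$ be any unitary, and let a Clifford sector $G$ be given together with the backward evolution of its generators. The algorithm uses $q<\frac\pi22^{k/2}+1$ queries and $O((q+1)nn_A)$ other gates, and achieves
\begin{align}
F\ge1-9\Delta\ge1-36\epsilon .
\end{align}
If $\epsilon\le1/8$, then $q<\frac\pi22^{\nu/2}+1$. If $k=0$, the algorithm is a Clifford circuit and recovery is exact.
\end{theorem}

One may think of the decoder as looking for the Pauli operator by which its own copy $\ov A$ differs from $A$. The sector reveals $h$ parities of this operator, and the remaining $k$ bits have to be searched. In particular, every decodable circuit of polynomial size with $t=O(\log n)$ is decoded in polynomial time. If the circuit begins with a random Clifford operator and $g\geq 0$, lemma~\ref{lem:k} extends this to $t=2g+O(\log n)$ with high probability.

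\section{Lower bound}\label{sec:lower}

We now bound the fidelity of an arbitrary decoder when part of the dynamics is a black box. The outline is that of the hybrid argument~\cite{BBBV}, and the guiding picture comes from recording oracles~\cite{Zh,MH,GY}. Here the record is created by an explicit differential operator, so the Haar measure is never approximated.

\subsection{Query model}

Let $W$ be Haar random on $m$ qubits, and put $w=2^m$. Let $O$ and $I$ be $m$-qubit registers, standing for the output and input legs of $W$. We consider normalized states of the form
\begin{align}
|\Psi(W)\rangle=\sqrt w\sum_{i,j}W_{ij}\,|T_{ij}\rangle_{RCE},\qquad\text{where}\quad|T\rangle=\sum_{i,j}|T_{ij}\rangle_{RCE}|i\rangle_O|j\rangle_I\label{eq:T}
\end{align}
is a fixed stabilizer state. The main example is the Hayden-Preskill state for
\begin{align}
U=V_2\,(W\otimes\one)\,V_1\label{eq:sandwich}
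\end{align}
with Clifford $V_1,V_2$. In this case $|T\rangle$ is obtained from $n+m$ EPR pairs. Of these, $m$ join $O$ to $CD$, another $m$ join $I$ to $R\ov B$, and $n-m$ join $CD$ to $R\ov B$. One then applies $V_2$ to $CD$ and $V_1^T$ to $R\ov B$.

The decoder knows $T$ and has unlimited computation. After purifying its measurements, it alternates isometries that are independent of $W$ with $q$ applications of
\begin{align}
\cO=\one\oplus W\oplus W^\dagger\oplus W^T\oplus W^* .
\end{align}
This includes controlled queries, adaptive choices of the query type, and all queries to the unitary in Eq.~\eqref{eq:sandwich}. In this section $F$ is averaged over $W$.

From here on, $\rho_Y$ denotes a marginal of $|T\rangle$. It equals a projector divided by its rank $r_Y$. For $Y=E$ or $Y=ER$, define
\begin{align}
\eta_Y^2=\frac{r_Y}{w\min\{r_{YO},r_{YI}\}},\qquad\xi_Y=r_Y\big\|\rho_{YOI}^\Gamma\big\|,\qquad\beta^2=\frac{r_E}{d_A\,r_{ER}},
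\end{align}
where $\Gamma$ is the partial transpose on $OI$. We abbreviate $\eta=\eta_E$.

\subsection{Creation operator}

We regard states as vector-valued polynomials in the entries of $W$ and $W^*$, with the inner product averaged over the Haar measure. Let $e_{ik}=|i\rangle\langle k|$. The generator of $W\mapsto e^{\tau X}W$ is defined for anti-Hermitian $X$ and extends complex-linearly to all $X$. Let $L_{ik}$ be its value at $X=e_{ik}$. Invariance of the Haar measure gives $L_{ik}^\dagger=L_{ki}$. For a matrix $M$ of polynomials, $\partial_M\equiv\sum_{i,k}(MW^\dagger)_{ik}L_{ik}$ is the derivation with
\begin{align}
\partial_MW=M,\qquad\partial_MW^\dagger=-W^\dagger MW^\dagger .
\end{align}
We will use $a_{ij}\equiv\partial_{e_{ij}}=\sum_kW^*_{kj}L_{ik}$. Its adjoint sends $\chi$ to $\sum_kL_{ki}(W_{kj}\chi)$, so the Leibniz rule gives
\begin{align}
a_{ij}^\dagger=w\,W_{ij}+\partial_{We_{ji}W}.\label{eq:adag}
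\end{align}

View $|T_{ij}\rangle$ as a matrix $T^Y_{ij}$ from a copy $Y'$ of $Y$ to the remaining registers among $R,C,E$. Then $\sum_{i,j}T_{ij}^{Y\dagger}T^Y_{ij}=\rho_Y^T$. Define the \emph{creation operator}
\begin{align}
\cA_Y^\dagger=\sqrt{\frac{r_Y}w}\ \sum_{i,j}T_{ij}^Y\otimes a_{ij}^\dagger .
\end{align}
For $Y=E$ it maps $E'$ to $RC$ and does not act on the decoder's registers. Let $\chi_0=\sqrt{r_E}\sum_x\rho_E^T|x\rangle_{E'}\otimes|x\rangle_E$. This is a unit vector independent of $W$. The derivative in Eq.~\eqref{eq:adag} annihilates it, and we find $\cA_E^\dagger\chi_0=\Psi(W)$.

Next consider a query. By Eq.~\eqref{eq:adag}, the commutator of $a_{ij}^\dagger$ with $W$, $W^\dagger$, $W^T$, $W^*$ is multiplication by
\begin{align}
We_{ji}W,\qquad-e_{ji},\qquad W^Te_{ij}W^T,\qquad-e_{ij},
\end{align}
respectively. The operator $\sum_{i,j}T^E_{ij}\otimes e_{ji}$ is the tensor $T$ read as a matrix from $EO$ to $RCI$, so its norm is $r_{EO}^{-1/2}$. In the same way $\sum_{i,j}T^E_{ij}\otimes e_{ij}$ has norm $r_{EI}^{-1/2}$. The outer factors of $W$ and $W^T$ are unitary, and $\cO$ is block diagonal. We conclude the following.

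\begin{lemma}\label{lem:query}
The initial state is $\cA_E^\dagger\chi_0$. The operator $\cA_E^\dagger$ commutes with the decoder's isometries, and $\|[\cA_E^\dagger,\cO]\|\le\eta$.
\end{lemma}

We also need to control the norm of $\cA_Y^\dagger$ on polynomials of low degree. The proof is in the appendix.

\begin{lemma}\label{lem:norm}
We have $\xi_Y\le1$. Let $\chi$ be a polynomial of degree at most $q\le w$, with values in $Y'$ and any further registers. Then
\begin{align}
\|\cA_Y^\dagger\chi\|^2\le\Big(1+\frac{2q}w+2q\,\xi_Y\Big)\|\chi\|^2 .\label{eq:upper}
\end{align}
If $\chi$ lies in the support of $\rho_Y^T$, then also
\begin{align}
\|\cA_Y^\dagger\chi\|^2\ge\big(1-2q\,\eta_Y^2-2q\,\xi_Y\big)\|\chi\|^2 .\label{eq:lowernorm}
\end{align}
\end{lemma}

\subsection{Recovery fidelity}

Let $\Psi_q$ and $\chi_q$ be the results of running the decoder on $\Psi(W)$ and on $\chi_0$. Then $\chi_q$ is a unit vector of degree at most $q$. Moving $\cA_E^\dagger$ through the queries one at a time, lemma~\ref{lem:query} gives
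\begin{align}
\|\Psi_q-\cA_E^\dagger\chi_q\|\le q\eta .
\end{align}
The final test contracts $R$ with the output $\ov R$. This moves the leg $R$ of the tensor $T$ from the output side of the matrix to the input side, with a factor $d_A^{-1/2}$. Identifying $E'\ov R$ with $(ER)'$, we have
\begin{align}
\langle\EPR|_{R\ov R}\ \cA_E^\dagger=\beta\,\cA_{ER}^\dagger .\label{eq:bend}
\end{align}
Since $\sqrt F=\|\langle\EPR|_{R\ov R}\Psi_q\|$, the triangle inequality and Eq.~\eqref{eq:upper} give the general bound.

\begin{theorem}\label{thm:general}
For a state of the form~\eqref{eq:T}, every decoder with $q\le w$ queries satisfies
\begin{align}
\sqrt F\ \le\ q\eta+\beta\sqrt{1+\frac{2q}w+2q\,\xi_{ER}}\ .
\end{align}
\end{theorem}

The physical picture is that the one use of $W$ made by the black hole leaves a record in the wavefunction of $W$. While the record exists it is entangled with $R$, which keeps the decoder from being entangled with $R$. A query erases it with amplitude at most $\eta$.

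\section{Optimality}\label{sec:optimal}

\subsection{Haar random dynamics}

Take $U=W$ and $n_A\le n_C$. Then $|T\rangle$ consists of EPR pairs between $O$ and $CD$ and between $I$ and $R\ov B$. We have $r_E=d_Bd_D$, $r_{EO}=d_Bd_C$, $r_{EI}=d_Ad_D$ and $r_{ER}=d\,d_D$. The partial transpose of an EPR pair of dimension $d_X$ has norm $1/d_X$. Hence
\begin{align}
\eta=\beta=\frac1{d_A},\qquad\xi_E=\frac1{d_Ad_C},\qquad\xi_{ER}=\frac1{d_C}.
\end{align}
Theorem~\ref{thm:general} already gives $q=\Omega(d_A)$ at constant fidelity. By tracking angles we obtain the exact constant, as Zalka did for Grover search~\cite{Za}.

\begin{theorem}\label{thm:haar}
Let $U$ be Haar random and $n_A\le n_C$. Every decoder with mean fidelity $F$ makes at least $d_A\arcsin\sqrt F-13$ queries.
\end{theorem}

To prove this, we may assume $d_A\ge16$ and $q\le2d_A$, since the claim is trivial otherwise. Note that $w=d_Cd_D\ge2d_A$. For $l\le q$, let $\mathcal M_l$ be the space of vectors $\cA_E^\dagger\chi$, where $\chi$ has degree at most $l$ and lies in the support of $\rho_E^T$. By Eq.~\eqref{eq:lowernorm}, a unit vector in $\mathcal M_l$ has $\|\chi\|\le(1-8/d_A)^{-1/2}$. Put
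\begin{align}
\lambda=\frac1{\sqrt{d_A^2-8d_A}} .
\end{align}
By lemma~\ref{lem:query}, a query sends a unit vector of $\mathcal M_l$ to within distance $\lambda$ of $\mathcal M_{l+1}$, and hence to within angle $\arcsin\lambda$ of it. The decoder's other operations preserve $\mathcal M_l$, and the initial state lies in $\mathcal M_0$. The triangle inequality for angles then puts $\Psi_q$ within angle $q\arcsin\lambda$ of $\mathcal M_q$.

The prefactor in Eq.~\eqref{eq:upper} for $Y=ER$ is at most $1+2+4=7$. By Eq.~\eqref{eq:bend}, a unit vector in $\mathcal M_q$ passes the final test with amplitude at most $\sqrt7\lambda$. Therefore
\begin{align}
\arcsin\sqrt F\le q\arcsin\lambda+\arcsin(\sqrt7\lambda)\le\frac{q+\sqrt7}{\sqrt{d_A^2-8d_A-7}}\le\frac{q+\sqrt7}{d_A-5},
\end{align}
where we used $\arcsin x\le x/\sqrt{1-x^2}$ and then $d_A\ge16$. The theorem follows because $\frac{5\pi}2+\sqrt7<13$.

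For Haar random $U$ the sector is trivial, and our algorithm reduces to that of~\cite{YK} with a tuned angle. If $d_D\ge d_A^2$ and $d_A\ge4$, it reaches mean fidelity $1-9/d_A^2$ with fewer than $\frac\pi2d_A+1$ queries. By theorem~\ref{thm:haar}, that fidelity requires at least $\frac\pi2d_A-18$ queries. Stopping early is optimal too. With $\gamma=1$ and even $q$, the square of the right side of Eq.~\eqref{eq:overlap} tends to $\sin^2\big((q+1)\arcsin(1/d_A)\big)$ in probability as $d_D\to\infty$. In particular, the factor $\frac\pi22^{k/2}$ in theorem~\ref{thm:alg} cannot be improved as a function of $k$.

\subsection{Tradeoff between radiation and complexity}

Now take $U=V_2(W\otimes\one)V_1$, where $V_1,V_2$ are independent uniformly random Clifford operators known to the decoder. The nullity of $U$ is at most $2m$.

\begin{theorem}\label{thm:tradeoff}
Let $n_A\le n_C$, $g\ge0$ and $\ell=\min\{n_A,\,m-g\}$, and take averages over $V_1,V_2,W$.
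\begin{enumerate}
\item[(i)] The algorithm of section~\ref{sec:alg} has mean fidelity at least $1-9\cdot4^{-g}$, and makes on average fewer than $\frac\pi2\sqrt{1+4^\ell}+1$ queries. If $\ell<0$, it is exact and makes no query with probability at least $1-4^\ell$.
\item[(ii)] Every decoder with $q$ queries has mean fidelity at most $24(q+1)^24^{-\ell}$.
\end{enumerate}
\end{theorem}

For part (i), let $G$ consist of those $Q\in\Pauli_D$ for which $V_2^\dagger QV_2$ is trivial on the $m$ qubits of $W$. This is a sector with $\nu\le2m$, and it is computed without reference to $W$. Lemma~\ref{lem:k} and $k\le2n_A$ give $\Ex\,2^k\le1+4^\ell$. The claims follow from theorem~\ref{thm:alg} and lemma~\ref{lem:dec}, using Jensen's inequality and $\Pr[k>0]\le\Ex\,2^k-1$.

For part (ii), first fix $V_1$ and $V_2$. Up to a unitary on $R\ov B$, the register $I$ forms EPR pairs with $m$ qubits of $R\ov B$. Thus $r_{ER}=w\,r_{ERI}\ge w\,r_{EI}/d_A$, which gives $\beta\le\eta$. Theorem~\ref{thm:general} and $\xi_{ER}\le1$ now yield
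\begin{align}
\sqrt F\le\eta\big(q+\sqrt{1+4q}\big)\le2\eta(q+1).\label{eq:simple}
\end{align}
The bound $\sqrt F\le2\eta(q+1)$ also holds for $q>w$, because $r_{EI}\le w\,r_E$ implies $\eta\ge1/w$.

It remains to average $\eta^2$. Let $S_Y$ be the number of stabilizers of $|T\rangle$ supported on $Y$, so that $r_Y=d_Y/S_Y$. Since $r_E\le d_E$, we have
\begin{align}
\eta^2\le4^{-m}\,(S_{EI}+S_{EO}).
\end{align}
Up to signs, the stabilizers of $|T\rangle$ are labelled by Pauli operators $P_O$ and $P_I$ on $m$ qubits and $P_M$ on $n-m$ qubits. They act as $P_O$ on $O$, as $P_I$ on $I$, as $V_2(P_O\otimes P_M)V_2^\dagger$ on $CD$, and as $V_1^T(P_I\otimes P_M)V_1^*$ on $R\ov B$. A random nontrivial Pauli operator is trivial on $R$ with probability at most $d_A^{-2}$, and trivial on $C$ with probability at most $d_C^{-2}$. A stabilizer supported on $EI$ has $P_O=\one$. Treating $P_M=\one$ and $P_M\ne\one$ separately, we obtain
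\begin{align}
\Ex\,S_{EI}\le1+\frac{4^m}{d_A^2}+\frac{4^n}{d_A^2d_C^2}=1+4^{m-n_A}+4^g .
\end{align}
In the same way $\Ex\,S_{EO}\le1+4^{m-n_C}+4^g$. Hence $\Ex\,\eta^2\le6\cdot4^{-\ell}$, and Eq.~\eqref{eq:simple} gives part (ii).

By Markov's inequality, the algorithm in part (i) can be cut off at $O(2^\ell)$ queries with a small constant loss of fidelity. So for $\ell\ge0$, a fixed target fidelity below one, and $g$ above a constant, the optimal $q+1$ is $\Theta(2^\ell)$. There are three regimes. Up to $g=m-n_A$, the full search of~\cite{YK} is needed. Between $g=m-n_A$ and $g=m$, each qubit of radiation halves the cost. Beyond $g=m$, Pauli feedback suffices with high probability. Taking $g$ constant and $n_A\ge m$ shows that the bound $O(2^{\nu/2})$ in theorem~\ref{thm:alg} is tight as well.

\subsection{Recovery without early radiation}

Theorem~\ref{thm:general} also covers the setting of~\cite{CM}. There $A$ is one qubit, $B$ starts in $|0\cdots0\rangle$, $U=W$, $E=D$ and $n_C\le n_D$. With all four query types, it is shown in~\cite{CM} that a constant advantage over $F=1/4$ needs $\Omega(\min\{d_C,2^{n/16}\})$ queries.

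In this setting $|T\rangle$ pairs $O$ with $CD$ and pairs the first qubit of $I$ with $R$, and the rest of $I$ is in $|0\cdots0\rangle$. So $r_E=d_D$, $r_{EO}=d_C$ and $r_{EI}=r_{ER}=2d_D$. This gives $\eta=1/d_C$, $\beta=1/2$ and $\xi_{ER}=1/d_C$, and therefore
\begin{align}
\sqrt F\le\frac q{d_C}+\frac12\sqrt{1+\frac{4q}{d_C}}\le\frac12+\frac{2q}{d_C}.
\end{align}
A constant advantage thus needs $\Omega(d_C)$ queries for all $n_C\le n_D$. This matches the $O(d_C)$ decoder of~\cite{UNWT,CM} whenever $n_D-n_C$ exceeds a suitable constant.

\section{Outlook}\label{sec:outlook}

The hard instances in theorem~\ref{thm:tradeoff} have small nullity, but their $T$-count is large. Our results therefore do not show that $2^{t/2}$ is the best possible time for an explicit circuit with $t$ non-Clifford gates. The constants in parts (i) and (ii) of that theorem also differ, and we do not know whether $\pi/2$ remains optimal throughout the intermediate regime.

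The algorithm needs an exact Clifford sector, which an arbitrarily small generic perturbation of $U$ destroys. It would be useful to find a version of $k$ for Pauli operators that evolve only approximately into Pauli operators. Thermofield double states in place of EPR pairs raise a similar question.

Finally, the query cost $1/\eta$ is fixed by differences of entanglement entropies across cuts of the tensor $T$. This resembles the python's lunch formula~\cite{BGPS}, for which the case of a single postselected unitary was settled in~\cite{WX}. A network of several Haar random tensors has one family of operators $a_{ij}^\dagger$ for each tensor, and the method of section~\ref{sec:lower} may extend to it.

\appendix

\section{Norm of the creation operator}

This appendix proves lemma~\ref{lem:norm}. We write $T_{ij}$ for $T_{ij}^Y$, and let
\begin{align}
\sigma=\sum_{i,j,k,l}T_{ij}^\dagger T_{kl}\otimes|ij\rangle\langle kl|=\rho_{YOI}^T .
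\end{align}
Its marginals are $\sigma_Y$, $\sigma_{YO}$ and $\sigma_{YI}$. The symbol $\Gamma$ transposes whichever of $O$ and $I$ are present.

We use two facts about partial transposes. First, the maps $X\mapsto\Tr(X)\one\pm X^T$ are completely positive, because their Choi matrices are $\one\pm\mathrm{SWAP}$. Hence, for $\tau=\sigma$, $\sigma_{YO}$ or $\sigma_{YI}$,
\begin{align}
\pm\tau^\Gamma\le\sigma_Y\otimes\one\le1/r_Y .\label{eq:pt1}
\end{align}
This proves $\xi_Y\le1$. Second, a marginal $\tau$ of a stabilizer state on $N$ qubits is $2^{-N}$ times a sum of $S$ Pauli operators, with $\|\tau\|=2^{-N}S$. Transposition only changes their signs, so
\begin{align}
\|\tau^\Gamma\|\le\|\tau\| .\label{eq:pt2}
\end{align}

Next we need the commutation relation. Let $L'_{lj}=\partial_{We_{lj}}$ be the generators of right translations, which satisfy $L_{lj}'^\dagger=L'_{jl}$. The commutator $[\partial_{e_{ij}},\partial_{We_{lk}W}]$ is a derivation which sends $W$ to $e_{ij}e_{lk}W+We_{lk}e_{ij}$, and it is determined by this value. With Eq.~\eqref{eq:adag}, this gives the exact identity
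\begin{align}
a_{ij}a_{kl}^\dagger=w\,\delta_{ik}\delta_{jl}+\delta_{jl}L_{ik}+\delta_{ik}L'_{lj}+a_{kl}^\dagger a_{ij}.
\end{align}
Consequently
\begin{align}
\|\cA_Y^\dagger\chi\|^2=\langle\chi|r_Y\sigma_Y|\chi\rangle+\frac{r_Y}w\Big(\langle\chi|K+K'|\chi\rangle+\langle\nabla\chi|\sigma^\Gamma|\nabla\chi\rangle\Big),\label{eq:expand}
\end{align}
where
\begin{align}
K=\sum_{i,k}\langle i|\sigma_{YO}|k\rangle\,L_{ik},\qquad K'=\sum_{j,l}\langle j|\sigma_{YI}|l\rangle\,L'_{lj},\qquad\nabla\chi=\sum_{i,j}|ij\rangle\,a_{ij}\chi .
\end{align}
The operator $r_Y\sigma_Y$ is the projector onto the support of $\rho_Y^T$. We bound the other terms in turn.

Polynomials of degree at most $q$ are invariant under $L_{ik}$ and $L'_{lj}$. They form a quotient of a direct sum of tensor products, each with at most $q$ factors spanned by the entries of $W$ or of $W^*$. The generators act on such a product as a sum over factors. On a factor $W$, the operator $L_{ik}$ acts on the row index as $|k\rangle\langle i|$, and $L'_{lj}$ acts on the column index as $|l\rangle\langle j|$. On a factor $W^*$ they act as $-|i\rangle\langle k|$ and $-|j\rangle\langle l|$. Passing to a quotient cannot create eigenvalues, so it suffices to bound Hermitian expressions in the generators on these tensor products.

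Each factor $W$ contributes $\sigma_{YO}^\Gamma$ to $K$, and each factor $W^*$ contributes $-\sigma_{YO}$. By Eqs.~\eqref{eq:pt1} and~\eqref{eq:pt2}, both lie between $-1/r_{YO}$ and $1/r_Y$. The same argument applies to $K'$ with $I$ in place of $O$. Therefore
\begin{align}
-2q\,\eta_Y^2\ \le\ \frac{r_Y}w\,(K+K')\ \le\ \frac{2q}w .\label{eq:K}
\end{align}

For the last term, recall that $a_{ij}=\sum_kW_{kj}^*L_{ik}$. Unitarity of $W$ gives $\|\nabla\chi\|^2=\langle\chi|\sum_{i,k}L_{ki}L_{ik}|\chi\rangle$. On a tensor product, this Casimir operator receives $w$ from each factor and a swap from each ordered pair of like factors. Each pair of unlike factors contributes a negative semidefinite operator. It is thus at most $qw+q(q-1)\le2qw$, and
\begin{align}
\frac{r_Y}w\,\big|\langle\nabla\chi|\sigma^\Gamma|\nabla\chi\rangle\big|\le2q\,\xi_Y\|\chi\|^2 .\label{eq:exchange}
\end{align}
Substituting Eqs.~\eqref{eq:K} and~\eqref{eq:exchange} into Eq.~\eqref{eq:expand} gives both inequalities of lemma~\ref{lem:norm}.

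\end{document}
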